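\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\nid}{\mathrm{N}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\K}{K}
\renewcommand{\mid}{\,|\,}

\begin{document}

\title{A short proof of the inapproximability\\ of the normalized algorithmic information distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $f(x,y,t)$ be a computable function whose limit in $t$ is within $\varepsilon<1/2$ of the
  normalized algorithmic information distance. Bauwens and Blinnikov proved that on some pair of
  $n$-bit strings, the changes of $f$ add up to $\Omega(\log n)$. Their proof uses a game.
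  We give a short direct proof with a better constant: the two strings are written block by block,
  and each block is found by exhaustive search.

  The same method gives a short proof of their second theorem, that for $\varepsilon=0$ the function $f$
  oscillates $\Omega(n/\log n)$ times. With one more counting argument, we raise this bound
  to the optimal~$\Omega(n)$.
\end{abstract}

\section{Introduction}

The information distance of two bit strings, introduced in~\cite{infoDistance}, is the larger of
$\K(x\mid y)$ and $\K(y\mid x)$. Here $\K$ is prefix Kolmogorov complexity on an arbitrary fixed
optimal machine~$U$. The textbook properties of $\K$ that we need are listed in
appendix~\ref{sec:kolm}. Logarithms have base~$2$.
In~\cite{similarity}, the distance was rescaled by the complexity of the strings themselves.

\begin{definition}
  For strings $x$ and $y$, the {\em normalized algorithmic information distance} is the ratio
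  \[
    \nid(x,y) \;=\; \frac{\max\{\K(x\mid y),\K(y\mid x)\}}{\max\{\K(x),\K(y)\}}.
  \]
\end{definition}

\noindent
Terwijn, Torenvliet and Vit\'anyi~\cite{NIDnonapprox} showed that $\nid$ is semicomputable neither from
above nor from below. Still, it is the limit of a computable sequence of guesses, and one may ask
how much these guesses have to move.

\begin{definition*}
  A computable rational-valued function $f$ is an {\em $\varepsilon$-approximation} of $\nid$ if for all $x$
  and~$y$, the limit $\lim_t f(x,y,t)$ exists and is within $\varepsilon$ of $\nid(x,y)$.
  Its {\em total update} on $(x,y)$ is
  \[
    \sum_{t=1}^\infty \abs{f(x,y,t+1)-f(x,y,t)}.
  \]
\end{definition*}

\noindent
Our main goal is a simple proof of the following theorem of Bauwens and
Blinnikov~\cite[Theorem~1.1]{BB}.

\begin{theorem}\label{th:inapprox}
  Suppose $0\le\varepsilon<1/2$ and $f$ is an $\varepsilon$-approximation of~$\nid$.
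  For every large $n$, there are $n$-bit strings $x$ and $y$ on which the total update of $f$ is at least
  $\tfrac1{100}(1-2\varepsilon)^2\log n$.
\end{theorem}

\noindent
In particular, no semicomputable function is within $\varepsilon$ of $\nid$: since $\nid$ is bounded, a
monotone approximation could be truncated to a fixed interval, and then its total update would be bounded.
The order $\log n$ is optimal by~\cite[Lemma~1.1]{BB}.
With $\eta=1-2\varepsilon$, our proof gives the lower bound
\begin{equation}\label{eq:bound}
  \frac{\eta}{4\log(13/\eta)}\cdot\log n \;-\; O(1).
\end{equation}
Its coefficient also exceeds the value $\eta/(12\log(10/\eta))$ that the game
yields~\cite[Lemma~5.1]{BB}.

\bigskip
\noindent
Instead of adding up the changes, one can count how often their direction reverses.

\begin{definition*}
  The {\em number of oscillations} of a non-constant sequence is the least number of monotone pieces
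  into which it can be cut.
\end{definition*}

\noindent
Ambos-Spies, Merkle and Terwijn~\cite{NIDoscillations} proved that for every $0$-approximation $f$, the
number of oscillations of $f(x,y,1),f(x,y,2),\ldots$ is unbounded in $(x,y)$.
In~\cite[Theorem~1.2]{BB}, this was improved to $\Omega(n/\log n)$ for strings of length at most~$n$.
A linear bound is announced there as future work, but we are not aware of a published proof.
Our method provides one.

\begin{theorem}\label{th:oscillations}
  Suppose $f$ is a $0$-approximation of~$\nid$. For every large $n$, there are $n$-bit strings $x$ and $y$
  on which $f$ has $\Omega(n)$ oscillations.
\end{theorem}

\noindent
This matches the $O(n)$ oscillations that one gets by approximating each of the four complexities
in $\nid$ from above.

\medskip
All our proofs build a decreasing chain of finite sets. A set of small complexity and of a suitable shape has
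a large subset on which $\nid$ is low, or high, as desired. Hence, at some time, $f$ is low, or high, on such a subset.
We search for a subset and a time with the latter property. The guess of $f$ on the subset that we find
may be wrong, but this does not matter: the subset was found by an algorithm, so its complexity is again
small, and we can repeat.

Several ingredients come from earlier work. A single such search is the argument of Berry's paradox,
which is applied to $\nid$ in the proofs of non-semicomputability in~\cite{NIDoscillations,BB}.
Pairs of strings made of blocks with lengths in fixed proportions are used in~\cite{NIDoscillations}.
Nested sets, and the rates at which they shrink, are taken from the winning strategies in~\cite{BB}.
The difference is that both papers analyze how the time-bounded approximations of $\K$ evolve.
In~\cite{BB} this requires a game, a winning strategy, and a reduction that turns $f$ into an opponent and
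moves into programs. We only estimate the true values of~$\nid$, and so none of these steps is needed.

\section{Total update of $\varepsilon$-approximations}\label{sec:update}

For strings $u$ and $v$ of length $n-m$, let $[u,v]$ be the set of pairs $(x,y)$ of $n$-bit strings
such that $x$ starts with $u$ and $y$ starts with~$v$. We call this set a {\em box} of {\em depth}~$m$.
Appending a long incompressible block to both $u$ and $v$ makes the distance small. Appending it to only one of
them makes the distance large.

\begin{lemma}\label{lem:box}
  Fix an integer $q\ge2$ and a real $\delta>2/q$. Let $n$ be large, and let $m\ge\sqrt n$ be an integer.
  Every box $B$ of depth $qm$ with $\K(B)\le5\log n$ contains a box of depth $m$ on which $\nid<\delta$,
  and a box of depth $m$ on which $\nid>1-\delta$.
\end{lemma}

\begin{proof}
  Let $B=[u,v]$, and let $w$ be a string of length $(q-1)m$ with $\K(w)\ge(q-1)m$.
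  The displayed inequalities hold up to terms $O(\log n)$, which pay for a description of $u$, $v$ and~$n$.

  If $(x,y)\in[uw,vw]$, then $w$ can be read from either string. Hence,
  \[
    \K(x\mid y)\le m, \qquad \K(y\mid x)\le m, \qquad \K(x)\ge\K(w)\ge(q-1)m.
  \]
  If $(x,y)\in[uw,v0^{|w|}]$, then the last bound still holds, and
  \[
    \K(x)\le qm, \qquad \K(y)\le m, \qquad \K(x\mid y)\ge\K(x)-\K(y)\ge(q-2)m.
  \]
  Thus, up to an error $O((\log n)/\sqrt n)$, we have $\nid\le 1/(q-1)\le2/q$ on the first box
  and $\nid\ge1-2/q$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inapprox}]
  Let $\eta=1-2\varepsilon$ and $q=\lceil12/\eta\rceil$. Fix a rational $\alpha$ with
  $2/q<\alpha-\varepsilon<3/q$. Then $1-2\alpha\ge\eta/2$.

  \medskip\noindent
  {\em Construction on input $n$.}
  Let $k$ be the largest integer with $q^k\lceil\sqrt n\,\rceil\le n$.
  Let $B_1$ be the box $[0\ldots0,\,0\ldots0]$ of depth $q^k\lceil\sqrt n\,\rceil$, and let $t_0=0$.
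  In round $i=1,\ldots,k$, search for a time $t_i>t_{i-1}$ and a box $B_{i+1}\subseteq B_i$ of depth
  $q^{k-i}\lceil\sqrt n\,\rceil$ such that all $(x,y)\in B_{i+1}$ satisfy
  \[
    f(x,y,t_i)<\alpha \quad\text{if $i$ is odd,}
    \qquad\qquad
    f(x,y,t_i)>1-\alpha \quad\text{if $i$ is even.}
  \]
  Keep the first solution that is found. {\em End of the construction.}

  \medskip
  We show that for large $n$, every search succeeds. Suppose round $i$ is reached.
  Then one fixed algorithm computes $B_i$ from $n$ and $i$, and hence $\K(B_i)\le5\log n$.
  By Lemma~\ref{lem:box} with $\delta=\alpha-\varepsilon$, the box $B_i$ contains a box of the required depth on which
  $\lim_t f<\alpha$, and one on which $\lim_t f>1-\alpha$.
  Boxes are finite, so these inequalities also hold for $f(\cdot,\cdot,t)$ at all large times~$t$.
  Thus a solution exists.

  Take any $(x,y)\in B_{k+1}$. This pair lies in all the boxes, so the values
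  $f(x,y,t_1),\ldots,f(x,y,t_k)$ are alternately below $\alpha$ and above $1-\alpha$.
  Its total update is therefore at least
  \[
    (k-1)\cdot\frac\eta2 \;\ge\; \frac{\eta}{4\log q}\cdot\log n-O(1).
  \]
  Since $q\le13/\eta$, this proves~\eqref{eq:bound}. Since $\log(13/\eta)\le13/\eta$, the coefficient of
  $\log n$ is at least $\eta^2/52$, and the theorem follows.
\end{proof}

\section{Oscillations of $0$-approximations, an almost linear bound}\label{sec:almost}

In this section we reprove the second theorem of~\cite{BB}.

\begin{proposition}\label{prop:almost}
  For large $n$, a $0$-approximation $f$ of $\nid$ has $\Omega(n/\log n)$ oscillations
  on some pair of $n$-bit strings.
\end{proposition}

\noindent
To have more rounds, we replace boxes by sets that can be shrunk more slowly.
For an $n$-bit string~$x$, let $\bar x$ be obtained by overwriting its last $\lfloor n/2\rfloor$ bits with zeros.
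We only use pairs $(x,\bar x)$. Let $E(x)$ and $M(x)$ be the numerator and the denominator in the definition
of $\nid(x,\bar x)$. Note that $\nid(x,\bar x)-1/2$ has the sign of $2E(x)-M(x)$.

\begin{definition*}
  A {\em class} consists of all $n$-bit strings $x$ with a given value of~$\bar x$.
  An {\em $(a,b)$-set} is a set of $n$-bit strings that meets exactly $2^a$ classes, each in exactly $2^b$ strings.
\end{definition*}

\noindent
Such sets exist for all integers $0\le a,b\le n/2$.
An element $x$ of an $(a,b)$-set $S$ is specified by its index in~$S$. If $\bar x$ is known, its index
in the part of $S$ inside its class is enough. Since $\bar x$ is computable from~$x$, we obtain
\begin{equation}\label{eq:upper}
  E(x)\;\le\; b+\K(S\mid\bar x)+O(1), \qquad\qquad M(x)\;\le\; a+b+\K(S)+O(1).
\end{equation}
For lower bounds, we discard the strings that have short programs.

\begin{lemma}\label{lem:remove}
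  From an $(a,b)$-set, remove at most $2^{a+b-3}$ strings, and then at most $2^{b-2}$ further strings in each class.
  What remains contains an $(a',b')$-set for all integers $0\le a'<a$ and $0\le b'<b$.
\end{lemma}

\begin{proof}
  In the first step, at most $2^{a-1}$ classes lose more than $2^{b-2}$ strings.
  After both steps, each of the other classes, of which there are at least $2^{a-1}$,
  still has at least $2^{b-1}$ strings in the set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
  Let $c=\lceil6\log n\rceil$ and $k=\lfloor n/(40c)\rfloor$. For $i=1,\ldots,k+1$, let
  \[
    a_i=12c\,(k+2-i), \qquad\qquad b_i=a_i+(-1)^i\,4c.
  \]
  Both sequences are positive, strictly decreasing, and bounded by $n/3$ for large~$n$.

  \medskip\noindent
  {\em Construction on input $n$.}
  Let $S_1$ be the first $(a_1,b_1)$-set in some computable order, and let $t_0=0$.
  In round $i=1,\ldots,k$, search for a time $t_i>t_{i-1}$ and an $(a_{i+1},b_{i+1})$-set
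  $S_{i+1}\subseteq S_i$ such that all $x\in S_{i+1}$ satisfy
  \begin{equation}\label{eq:sign}
    (-1)^i\,\big(f(x,\bar x,t_i)-\tfrac12\big)\;>\;0.
  \end{equation}
  Keep the first solution that is found. {\em End of the construction.}

  \medskip
  Suppose $n$ is large and round $i$ is reached. As before, $\K(S_i)\le5\log n$.
  Remove from $S_i$ all $x$ with $\K(x)<a_i+b_i-3$, and then all $x$ with $\K(x\mid\bar x)<b_i-2$.
  By counting programs, Lemma~\ref{lem:remove} applies, and the rest contains an $(a_{i+1},b_{i+1})$-set.
  By~\eqref{eq:upper}, each $x$ in this set satisfies
  \[
    \abs{E(x)-b_i}\le c \qquad\text{and}\qquad \abs{M(x)-(a_i+b_i)}\le c.
  \]
  Thus $2E(x)-M(x)$ is within $3c$ of $b_i-a_i=(-1)^i\,4c$, and $\nid(x,\bar x)-1/2$ has sign $(-1)^i$.
  Hence, \eqref{eq:sign} holds on this set at all large times, and the search succeeds.

  For $x\in S_{k+1}$, the values $f(x,\bar x,t_i)$ are alternately below and above~$1/2$.
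  A monotone piece contains at most two of the times $t_1,\ldots,t_k$, so at least
  $k/2=\Omega(n/\log n)$ pieces are needed.
\end{proof}

\section{Oscillations of $0$-approximations, the linear bound}\label{sec:linear}

Above, $c$ had to be logarithmic because a description of $S_i$ includes $n$ and~$i$.
We now show that in most rounds, these extra bits also appear in the lower bounds for $E$ and~$M$.
Then a constant $c$ is enough.

Let $c\ge2$ be an integer that we fix later. The constants in $O(\cdot)$ do not depend on~$c$, and $n$ is large
compared to~$c$. Let $p$ be a shortest program for $n$, so that $|p|=\K(n)\le O(\log n)$.
Let $\ell=\lceil\log n\rceil$ and $k=\lfloor n/(40c)\rfloor$. For $i=1,\ldots,k+1$, let
\begin{align*}
  a_i&=12c\,(k+2-i)+\ell, & e_i&=b_i+\ell,\\
  b_i&=12c\,(k+2-i)+|p|+(-1)^i\,4c, & m_i&=a_i+b_i+\ell+|p|.
\end{align*}
All four sequences are positive and strictly decreasing, and $a_i,b_i\le n/3$.
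The numbers $e_i$ and $m_i$ are the intended values of $E$ and $M$ in round~$i$. They satisfy
$2e_i-m_i=(-1)^i\,4c$.

\begin{definition*}
  An index $i\le k$ is {\em crowded} for a string $y$ if at least one of the following holds:
  \begin{itemize}
    \item[(i)] more than $2^{b_i-2}$ strings $z$ of length $n$ satisfy $\K(z\mid y)<e_i-c$,
    \item[(ii)] more than $2^{a_i+b_i-3}$ strings $z$ of length $n$ satisfy $\K(z)<m_i-c$.
  \end{itemize}
\end{definition*}

\noindent
Given $p$ and $c$, we can enumerate the pairs $(i,y)$ with this property.
The next lemma is a variant of Chaitin's counting theorem, see~\cite[chapter~3]{LiVitanyi}.

\begin{lemma}\label{lem:crowded}
  For each $y$, at most $O(n/2^c)$ indices are crowded.
\end{lemma}

\begin{proof}
  Summing a geometric series for each $z$ gives
  \[
    \sum_{j\in\mathbb Z}2^{-j}\cdot\#\big\{z\in\{0,1\}^n:\K(z\mid y)<j\big\}
    \;=\;\sum_{z\in\{0,1\}^n}2^{-\K(z\mid y)}.
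  \]
  The right side is at most $1$ by Kraft's inequality. If $i$ satisfies~(i), then the term $j=e_i-c$ exceeds
  $2^{c-\ell-2}$. Different indices give different terms, so there are at most $2^{\ell+2-c}$ such indices.

  For (ii), use the same identity without the condition~$y$. The right side is a lower semicomputable function of $n$
  whose sum over all $n$ is at most~$1$. By the coding theorem, it is $O(2^{-\K(n)})=O(2^{-|p|})$.
  If $i$ satisfies~(ii), then the term $j=m_i-c$ exceeds $2^{c-\ell-3-|p|}$.
  So there are $O(2^{\ell-c})$ such indices. Finally, $2^\ell\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oscillations}]
  We excuse $f$ in the crowded rounds.

  \medskip\noindent
  {\em Construction on input $p$ and $c$.}
  Compute $n$ from~$p$. Let $S_1$ be the first $(a_1,b_1)$-set in which all strings start with~$p$.
  (It exists because $a_1+|p|\le n/2$ and $b_1\le n/2$.) Let $t_0=0$.
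  In round $i=1,\ldots,k$, search for a time $t_i>t_{i-1}$ and an $(a_{i+1},b_{i+1})$-set $S_{i+1}\subseteq S_i$
  such that for each $x\in S_{i+1}$, inequality~\eqref{eq:sign} holds or $i$ is crowded for~$\bar x$.
  The solutions can be enumerated; keep the first one. {\em End of the construction.}

  \medskip
  Suppose round $i$ is reached. The set $S_i$ is computable from $p$, $c$ and $i$, and the index $i$ can be written with
  $\ell$ bits. For $x\in S_i$, the string $p$ is computable from $\bar x$, because it is the only prefix of
  $\bar x$ on which $U$ halts with empty condition. Hence,
  \[
    \K(S_i)\le|p|+\ell+O(\log c) \qquad\text{and}\qquad \K(S_i\mid\bar x)\le\ell+O(\log c).
  \]
  By~\eqref{eq:upper}, we have $E(x)\le e_i+O(\log c)$ and $M(x)\le m_i+O(\log c)$ on~$S_i$.
  We fix $c$ so large that these $O(\log c)$ terms are at most $c$, and that the bound of
  Lemma~\ref{lem:crowded} is at most $k/6$ for large~$n$.

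  We show that the search in round $i$ succeeds. If (ii) holds, then every $(a_{i+1},b_{i+1})$-set inside $S_i$ will do.
  Otherwise, remove from $S_i$ all $x$ with $\K(x)<m_i-c$. Then, in each class for which (i) fails with $y=\bar x$,
  remove all $x$ with $\K(x\mid\bar x)<e_i-c$. By Lemma~\ref{lem:remove}, the rest contains an $(a_{i+1},b_{i+1})$-set.
  If $x$ is in this set and $i$ is not crowded for $\bar x$, then
  \[
    \abs{E(x)-e_i}\le c \qquad\text{and}\qquad \abs{M(x)-m_i}\le c.
  \]
  Thus $2E(x)-M(x)$ is within $3c$ of $(-1)^i\,4c$, and $x$ satisfies~\eqref{eq:sign} at all large times.
  So a solution exists.

  Take any $x\in S_{k+1}$. Inequality~\eqref{eq:sign} holds for all but at most $k/6$ indices~$i$.
  Hence, among the $\lfloor k/3\rfloor$ triples $\{1,2,3\},\{4,5,6\},\ldots$, there are at least $k/6-1$
  on which it holds throughout. For each such triple $\{i,i+1,i+2\}$, the sequence $f(x,\bar x,\cdot)$ is not monotone
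  on the interval $[t_i,t_{i+2}]$. These intervals are disjoint, and each of them must be cut.
  The number of oscillations is therefore at least $k/6=\Omega(n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{NIDoscillations}
Klaus Ambos-Spies, Wolfgang Merkle, and Sebastiaan~A. Terwijn.
\newblock Normalized information distance and the oscillation hierarchy.
\newblock arXiv:1708.03583, 2017.

\bibitem{BB}
Bruno Bauwens and Ilya Blinnikov.
\newblock The normalized algorithmic information distance can not be approximated.
\newblock arXiv:2002.06683, 2020.

\bibitem{infoDistance}
Charles~H. Bennett, P{\'e}ter G{\'a}cs, Ming Li, Paul~M.B. Vit{\'a}nyi, and Wojciech~H. Zurek.
\newblock Information distance.
\newblock {\em IEEE Transactions on Information Theory}, 44(4):1407--1423, 1998.

\bibitem{similarity}
Ming Li, Xin Chen, Xin Li, Bin Ma, and Paul~M.B. Vit{\'a}nyi.
\newblock The similarity metric.
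\newblock {\em IEEE Transactions on Information Theory}, 50(12):3250--3264, 2004.

\bibitem{LiVitanyi}
Ming Li and Paul~M.B. Vit{\'a}nyi.
\newblock {\em An Introduction to {K}olmogorov Complexity and Its Applications}, 4th edition.
\newblock Springer, 2019.

\bibitem{NIDnonapprox}
Sebastiaan~A. Terwijn, Leen Torenvliet, and Paul~M.B. Vit{\'a}nyi.
\newblock Nonapproximability of the normalized information distance.
\newblock {\em Journal of Computer and System Sciences}, 77(4):738--742, 2011.

\end{thebibliography}

\appendix

\section{Properties of prefix complexity}\label{sec:kolm}

A machine $V(p,y)$ is {\em prefix-free} if, for each fixed $y$, no program on which it halts is a proper prefix of
another such program. Among these machines there are {\em optimal} ones, whose shortest programs are longer than those of any
other one by at most a constant. For our fixed optimal $U$, the complexity $\K(x\mid y)$ is the least length of a
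$p$ with $U(p,y)=x$, and $\K(x)$ is its value for empty~$y$. Integers and finite sets are encoded as strings;
a set is given by the list of its elements. We use the following facts, see~\cite[chapters 3 and~4]{LiVitanyi}.
The last two are needed only in section~\ref{sec:linear}.

\begin{itemize}[leftmargin=*]
  \item {\em Counting.}
    For each $y$ and each integer $j$, fewer than $2^j$ strings $x$ satisfy $\K(x\mid y)<j$.
    In particular, each length has a string $w$ with $\K(w)\ge|w|$.

  \item {\em Concatenation.}
    Suppose a fixed algorithm obtains $x$ from $y$ by reading consecutive fields, each of which is a program for $U$
    with an already known condition, or a string of already known length.
    Then $\K(x\mid y)$ is at most the total length of the fields plus $O(1)$.
    For example, $\K(x\mid y)\le\K(x)+O(1)$ and $\K(x)\le\K(y)+\K(x\mid y)+O(1)$.

  \item {\em Integers.}
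    We have $\K(j)\le2\log j+O(1)$ for $j\ge1$. Hence, if a fixed algorithm halts on input $(n,i)$ with $1\le i\le n$,
    then its output has complexity at most $4\log n+O(1)$. This is at most $5\log n$ once $n$ exceeds a threshold
    that does not depend on~$i$.

  \item {\em Kraft's inequality.}
    For each $y$, we have $\sum_x2^{-\K(x\mid y)}\le1$.

  \item {\em Coding theorem.}
    If $\mu\colon\mathbb N\to[0,1]$ is the limit of a computable non-decreasing sequence of rational-valued functions
    (that is, lower semicomputable) and $\sum_n\mu(n)\le1$, then $\mu(n)\le O(2^{-\K(n)})$.
\end{itemize}

\end{document}
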